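\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gm}{\Gamma(Z)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}

\begin{document}
\title[A short proof of Stepanov's theorems]{A short proof of
Stepanov's theorems on rational and hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stepanov proved that the dual complex of a resolution of an isolated
rational singularity has no complex cohomology in the top degree. We
prove this, and the known vanishing in all positive degrees, by one
short induction. Its ingredients are a partition of unity and the
classical Hodge theorem for $(0,q)$-forms. No spectral sequences, mixed
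Hodge structures or formal functions are needed. The same setup gives a
short proof that the dual complex of an isolated hypersurface
singularity of dimension at least $3$ is simply connected.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex algebraic variety or analytic space of dimension
$n\geq 2$ with an isolated singular point $o$. We shrink $X$ around $o$
when convenient. A resolution $f\colon Y\to X$ is \emph{good} if it is
an isomorphism over $X\setminus\{o\}$ and $Z=f^{-1}(o)$ is a simple
normal crossing divisor. Let $Z_i$ be the components of $Z$. For
$I=(i_0<\dots<i_p)$ the intersection $Z_I=Z_{i_0}\cap\dots\cap Z_{i_p}$
is a compact complex manifold, possibly empty or disconnected. The
\emph{dual complex} $\gm$ has one $p$-simplex for each connected
component of each such $Z_I$, and the simplices are glued according to
the inclusions between these components.

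For a rational surface singularity $\gm$ is a tree (\cite{Artin}). The
main theorem of Stepanov's paper \cite{Stepanov} says that
$H^{n-1}(\gm,\C)=0$ for an isolated rational singularity of any
dimension. He first obtains $H^{n-1}(Z,\cO_Z)=0$ from the theorem on
formal functions. He then resolves $\cO_Z$ by the sheaves $\cO_{Z_I}$
and shows that the resulting spectral sequence degenerates.

In fact $H^k(\gm,\C)=0$ for all $k\geq 1$. This was proved by Arapura,
Bakhtary and W{\l}odarczyk (\cite{ABW1}, \cite{ABW2}), who trace the
statement back to Ishii (\cite{Ishii}, Proposition~3.2). Their argument
(\cite{ABW2}, Theorem~3.1) is the shortest earlier one that we know. It
rests on Deligne's mixed Hodge structure on $H^k(Z,\C)$, whose weight
zero part is $H^k(\gm,\C)$ by the degeneration of the weight spectral
sequence. Degeneration or weights also underlie the treatments in
\cite{Bakhtary}, \cite{Kollar} (Lemma~3.63) and, recently, \cite{Burke}.
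The vanishing fails with integer coefficients: Payne \cite{Payne} found
an isolated rational singularity with $\gm\simeq\mathbb{RP}^2$.

In this note we give a direct proof (Theorem~\ref{T:rational}), in which
no cohomology group of the singular space $Z$ appears. The case $k=1$
shows the idea. A $1$-cocycle of $\gm$ is a \v{C}ech cocycle of
constants for small open neighborhoods $U_i\subset Y$ of the $Z_i$. By
rationality it has the form $b_j-b_i$ with $b_i$ holomorphic near $Z_i$.
Each $b_i$ is constant on the compact manifold $Z_i$, so the cocycle is
a coboundary in $\gm$. For general $k$ we replace functions by
$(0,q)$-forms and argue by induction (Lemma~\ref{L:main}). With the same
sets $U_i$ we reprove Stepanov's second theorem, on hypersurface
singularities (Theorem~\ref{T:hypersurface}), and we recover his
corollaries in dimension~$3$.

The statements are not new, and three of the ideas are borrowed. Trading
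\v{C}ech degree for form degree by a partition of unity is Weil's method
(\cite{Weil}; \cite{BT}, \S 8). The remark that constant cocycles extend
off $Z$ is used, for infinitesimal neighborhoods, in \cite{ABW1}. The
remark that $d$-closed $(0,q)$-forms are stable under restriction, and
vanish when $\db$-exact, drives the corrected proof of Lemma~2.4 in
\cite{Stepanov}, which follows \cite{ABW1} and \cite{DGMS}. What we add
is to solve the combinatorial equations on the open sets $U_i$, where
there is no obstruction, and only then to restrict the solutions to the
$Z_I$. This removes the formal functions, the resolution of $\cO_Z$ and
the spectral sequence together.

\section{Rational singularities}\label{S:rational}
\begin{definition}
The singularity $o\in X$ is \emph{rational} if it is normal and
$(R^kf_*\cO_Y)_o=0$ for every resolution $f\colon Y\to X$ and every
$k\geq 1$.
\end{definition}

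We work in the classical topology. For algebraic $X$ this does not
affect the vanishing of $(R^kf_*\cO_Y)_o$, because higher direct images
of coherent sheaves under proper morphisms commute with analytification
(\cite{SGA}, XII, 4.2).

\begin{theorem}\label{T:rational}
Let $f\colon Y\to X$ be any good resolution of an isolated singularity
$o\in X$, and let $k\geq 1$. If $(R^kf_*\cO_Y)_o=0$, then
$$H^k(\gm,\C)=0\,.$$
In particular, for a rational singularity of dimension $n\geq 2$ this
holds for all $k\geq 1$, including $k=n-1$.
\end{theorem}
\begin{proof}
Since $f$ is proper, Dolbeault's theorem turns the hypothesis into the
following statement.
\begin{itemize}
\item[$(*)$] Every $\db$-closed $(0,k)$-form on a neighborhood of $Z$
in $Y$ is $\db$-exact on a smaller neighborhood of $Z$.
\end{itemize}

Fix a Riemannian metric on $Y$. Let $U_i$ be the open
$\varepsilon$-neighborhood of $Z_i$, and put $U=\bigcup U_i$ and
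$U_I=\bigcap_{i\in I}U_i$. By compactness, any given neighborhood of
$Z_I$ contains $U_I$ once $\varepsilon$ is small. In particular, $U_I$
is then empty if $Z_I$ is.

Let $C^{p,q}(U)$ be the space of families $a=(a_I)$, $|I|=p+1$, where
$a_I$ is a smooth $(0,q)$-form on $U_I$. Define $C^{p,q}(Z)$ in the same
way, with forms on the manifolds $Z_I$. On both we have the operator
$\db$ and the \v{C}ech differential
$$(\delta a)_{i_0\dots i_{p+1}}=\sum_{s=0}^{p+1}(-1)^s
a_{i_0\dots\widehat{i_s}\dots i_{p+1}}\,.$$
They commute with each other and with the restriction $a\mapsto a|_Z$,
which pulls each $a_I$ back to $Z_I$. Holomorphic functions on $Z_I$ are
locally constant, so the $\db$-closed elements of $C^{*,0}(Z)$ form
exactly the cochain complex of $\gm$ with coefficients in $\C$.

Let $\gamma$ be a $k$-cocycle of $\gm$. Extend each $\gamma_I$ to a
locally constant function $a_I$ near $Z_I$. Each $(\delta a)_J$ is
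locally constant and vanishes on $Z_J$, hence near $Z_J$. So for small
$\varepsilon$ we get $a\in C^{k,0}(U)$ with $\delta a=0$, $\db a=0$ and
$a|_Z=\gamma$. Lemma~\ref{L:main} below, with $p=k$, gives
$\gamma=\delta c$ for a $\db$-closed $c\in C^{k-1,0}(Z)$. Thus $\gamma$
is a coboundary in $\gm$.
\end{proof}

\begin{lemma}\label{L:main}
Assume $(*)$, and let $p+q=k$, $p\geq 1$, $q\geq 0$. If
$a\in C^{p,q}(U)$ satisfies $\delta a=0$ and $\db a=0$, then
$a|_Z=\delta c$ for some $c\in C^{p-1,q}(Z)$ with $\db c=0$.
\end{lemma}
\begin{proof}
Take a smooth partition of unity $\{\rho_j\}$ on $U$ subordinate to
$\{U_j\}$, and define $b\in C^{p-1,q}(U)$ by
$$b_{i_0\dots i_{p-1}}=\sum_j\rho_j\,a_{ji_0\dots i_{p-1}}\,.$$
Here $a$ is regarded as alternating in its indices, and each term is
extended by zero. From $\delta a=0$ we get $\delta b=a$, and therefore
$\delta(\db b)=\db a=0$. We correct $b|_Z$ to a $\db$-closed cochain by
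induction on $p$.

Let $p=1$. The forms $\db b_i$ agree on overlaps, so they define a
$\db$-closed $(0,k)$-form on $U$. By $(*)$ it equals $\db e$ near $Z$
for some form $e$. Take $c_i=(b_i-e)|_{Z_i}$.

Let $p>1$. The induction hypothesis applies to
$\db b\in C^{p-1,q+1}(U)$ and gives $\db b|_Z=\delta c'$, where
$c'\in C^{p-2,q+1}(Z)$ is $\db$-closed. By the Hodge theorem on each
$Z_I$ (Lemma~\ref{L:hodge}(i) below) we can write $c'=h+\db e$, with
$e\in C^{p-2,q}(Z)$ and all $h_I$ antiholomorphic. Take
$$c=b|_Z-\delta e\,.$$
Then $\delta c=a|_Z$ and $\db c=\delta c'-\delta\db e=\delta h$.
Restrictions of antiholomorphic forms are antiholomorphic, so each
component of $\db c=\delta h$ is both $\db$-exact and antiholomorphic.
By Lemma~\ref{L:hodge}(ii) it is zero.
\end{proof}

It remains to record the standard form of the Hodge theorem that we have
just used. A $(0,q)$-form is \emph{antiholomorphic} if its conjugate is
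a holomorphic $q$-form.

\begin{lemma}\label{L:hodge}
Let $V$ be a connected component of some $Z_I$, and let $q\geq 1$.
\begin{itemize}
\item[(i)] Every $\db$-closed $(0,q)$-form on $V$ is the sum of an
antiholomorphic form and a $\db$-exact form.
\item[(ii)] A $\db$-exact antiholomorphic $(0,q)$-form on $V$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
On a compact K\"ahler manifold each Dolbeault class contains exactly one
harmonic form, and the harmonic $(0,q)$-forms are the antiholomorphic
ones (\cite{GH}, Ch.~0, \S\S 6--7). This proves the lemma when $f$ is
projective.

For other $f$ we use the usual descent from a projective cover (compare
\cite{DGMS}, \S 5). By Chow's lemma (\cite{Hironaka} in the analytic
case), after shrinking $X$ there is a surjection $Y'\to Y$ with $Y'$
projective over $X$. The preimage of $V$ lies over $o$, so it is
projective. Choose a component of it that maps onto $V$, cut it down to
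dimension $\dim V$ by general hyperplanes, and resolve its
singularities. This gives a generically finite surjection
$\pi\colon V'\to V$ from a projective manifold.

The operator $\sigma=\pi_*/\deg\pi$ takes forms on $V'$ to currents on
$V$. It preserves types, commutes with $\partial$ and $\db$, and
satisfies $\sigma\pi^*=\mathrm{id}$. In particular $\pi^*$ is injective,
so (ii) for $V'$ implies (ii) for $V$. Given a $\db$-closed $(0,q)$-form
$c$ on $V$, write $\pi^*c=h+\db e$ as in (i). Then
$c=\sigma h+\db\sigma e$. Now currents and smooth forms have the same
$\db$-cohomology (\cite{GH}, Ch.~3, \S 1). In bidegree $(q,0)$ this
shows that the $\db$-closed current $\overline{\sigma h}$ is a
holomorphic form. In bidegree $(0,q)$ it shows that $c-\sigma h$ is
$\db$ of a smooth form. This proves (i).
\end{proof}

\section{Hypersurface singularities}
The next theorem is also from \cite{Stepanov}, and we start, as he does,
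from Milnor's theorem on the link. In place of his maps from the link to
$Z$ and from a triangulation of $Z$ to $\gm$, we use the standard
description of covering spaces by cocycles. See \cite{KK} for the
relations between the fundamental groups of these three spaces in
general.

\begin{theorem}\label{T:hypersurface}
For any good resolution of an isolated hypersurface singularity $o\in X$
of dimension $n\geq 3$, the complex $\gm$ is simply connected.
\end{theorem}
\begin{proof}
Embed $X$ in $\C^{n+1}$, let $B$ be a small open ball centered at $o$,
and put $W=f^{-1}(X\cap B)$. By \cite{Milnor}, Theorems~2.10 and~5.2,
the space $W\setminus Z\cong(X\cap B)\setminus\{o\}$ is the product of
an interval with the link, and the link is $(n-2)$-connected. So
$W\setminus Z$ is connected and simply connected. The same holds for the
manifold $W$, because the $Z_i$ have real codimension $2$ and every loop
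can be moved off them. The sets $W$ form a basis of neighborhoods of
$Z$. In particular, $Z$ and $\gm$ are connected.

Let $G=\pi_1(\gm)$, and choose a maximal tree $T$ in the $1$-skeleton of
$\gm$. Each oriented edge, closed up to a loop through $T$, defines an
element of $G$. These elements generate $G$ and equal $1$ for the edges
of $T$. We view them as locally constant functions
$g_{ij}\colon Z_{ij}\to G$. The $2$-simplices give
$g_{ij}g_{jl}=g_{il}$ on $Z_{ijl}$.

As in the proof of Theorem~\ref{T:rational}, for small $\varepsilon$ the
$g_{ij}$ extend to locally constant functions on $U_{ij}$ satisfying the
same relations. They are the transition functions of a principal
$G$-covering of $U$, which is trivial over a simply connected
$W\subset U$. Hence $g_{ij}=s_is_j^{-1}$ on $U_{ij}\cap W$ for some
locally constant $s_i\colon U_i\cap W\to G$. Each $s_i$ is constant on
the connected set $Z_i$. These constants agree along the edges of $T$,
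so they all coincide. Therefore $g_{ij}=1$ on every $Z_{ij}$, and $G$ is
trivial.
\end{proof}

The consequences in dimension $3$ now follow as in \cite{Stepanov}.

\begin{corollary}
Let $o\in X$ be a $3$-dimensional isolated rational hypersurface
singularity, for instance a Gorenstein terminal singularity. Then $\gm$
is contractible for every good resolution.
\end{corollary}
\begin{proof}
Since $\dim\gm\leq 2$, the group $H_2(\gm,\mathbb{Z})$ is free, and its
rank is zero by Theorem~\ref{T:rational}. Together with
Theorem~\ref{T:hypersurface} this shows that $\gm$ is simply connected
and acyclic. It is therefore contractible by the theorems of Hurewicz
and Whitehead. Finally, $3$-dimensional Gorenstein terminal
singularities are isolated hypersurface singularities (\cite{Reid}) and
are rational (\cite{Elkik}).
\end{proof}

\end{document}
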